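# Balanced Viscosity solutions to rate-independent plasticity at finite strains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rate-independent gradient plasticity at finite strains is known to admit Energetic and Visco-Energetic solutions. Both may jump across energy barriers. Balanced Viscosity (BV) solutions do not, but their theory rests on a chain rule that has been unavailable for this system. We prove this chain rule whenever the deformation gradients of the elastic minimizers stay in a compact set. Neither uniqueness of the minimizers nor continuity of their stresses is required. We deduce that the viscously corrected incremental scheme converges to a BV solution in two situations: for materials with limited extensibility, on Lipschitz domains and under loads of any size, and for polyconvex elastic energies without any added term, on smooth domains, when the elastic modulus is large. The main tool is a result on curves that are merely Lipschitz in $L^1$: if they solve an elliptic system with a uniformly bounded right-hand side, then their gradients have zero quadratic variation. This fails if the right-hand side is only bounded in every $L^p$, $p<\infty$.

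**Keywords:** Rate-independent systems, Balanced Viscosity solutions, Visco-Energetic solutions, finite-strain plasticity, chain rule.

## 1. Introduction

We consider an elastoplastic body $\Omega\subset\mathbb R^d$ described by its deformation $y$ and by a plastic tensor $P$ with $\det P=1$. The elastic strain is $F_{\rm el}=\nabla y\,P^{-1}$. Formally, the evolution is governed by
$$y(t)\in\operatorname{Argmin}\mathcal E(t,\cdot,P(t)),\qquad \Sigma(y,P)\in\partial\mathrm R(\dot PP^{-1}).\tag{1.1}$$
The energy $\mathcal E$ comprises a polyconvex elastic term, hardening, and a gradient term for $P$. The stress $\Sigma$ is conjugate to the plastic rate, and $\mathrm R$ is convex and positively $1$-homogeneous. Since $\mathcal E$ is not convex, solutions may jump, and a solution concept has to say when and how they do.

### 1.1. Three solution concepts, and the role of the chain rule

*Energetic* solutions to (1.1) were constructed by Mainik and Mielke [MM09]. They obey a global stability condition, which can force a jump while the current state is still locally stable.

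*Visco-Energetic* (VE) solutions, due to Minotti and Savaré [MS18], come from an incremental scheme that penalizes long steps with a fixed weight $\mu$. Rossi [Ros18, Sec. 5] proved their existence for (1.1). They depend on $\mu$ and can still cross barriers.

*Balanced Viscosity* solutions [EM06, MRS16] arise when $\mu=\varepsilon/\tau\to\infty$, while the viscosity $\varepsilon$ and the time step $\tau$ vanish. They satisfy the local yield condition, and each jump follows a viscous trajectory along which the energy decreases. For finite-strain plasticity their existence was left open in [Ros18, Sec. 1.2 and Sec. 5].

The obstacle is the chain rule for the reduced energy $\mathcal I=\min_y\mathcal E$, which is needed to show that no energy is lost in the limit. The theory of [MRS16] obtains it from a uniform subdifferentiability condition, which is not suited to the concave kinks that $\mathcal I$ has where the elastic minimizer is not unique. In damage, [KRZ19] relies on a uniformly convex elastic problem.

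The closest result is that of Mielke, Rossi and Savaré [MRS18] on *rate-dependent* plasticity, without the constraint $\det P=1$. They prove the energy balance after adding a term $\int_\Omega\widetilde W(\nabla y)$ that improves the integrability of the stress. Their chain rule uses a bound for $\dot P$ in some $L^p$, $p>1$, which is supplied by the viscosity. In the rate-independent limit $\dot P$ is only a measure, and it cannot be paired with a discontinuous stress, even a bounded one.

### 1.2. Our results

**Theorem 2.3** states that the scheme converges to a BV solution as soon as the gradients of the elastic minimizers stay in a compact set on which the elastic energy density is smooth. We verify this condition in two cases.

- **Theorem 2.4** covers materials with limited extensibility, such as the glassy polymers of [HT68]. The domain is Lipschitz, the loads have any size, and the elastic problem may have many minimizers.
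- **Theorem 2.5** covers polyconvex elastic energies with no added term, if the elastic modulus is large. This is the regime of small elastic and finite plastic strains that is typical of metals. Here the domain is smooth, and the Dirichlet and Neumann boundaries do not meet.

To our knowledge, these are the first existence results for BV solutions in multiplicative plasticity.

The new ingredient is **Proposition 4.1**. The error in the chain rule is the quadratic variation of $\nabla P$, and the yield condition shows at first only that it is finite. We prove that it vanishes. To this end we bound it by the correlation between the power of the backstress and the fraction of the plastic increment already completed at each material point. This correlation tends to zero on short intervals. The underlying identity is modeled on Weierstrass' theory of fields of extremals. For vector-valued, non-monotone curves it holds up to errors, which we control at a suitable local length scale.

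We do not treat all the energies of [MM09]. We take a nondegenerate gradient term of growth $r>d$ and a time-independent Dirichlet datum. The restriction $r>d$ also appears in [MRS18] and, for the viscous correction used here, in [Ros18]. The case of unbounded elastic stresses remains open, cf. Remark 4.2.

**Plan of the paper.** Section 2 contains the setup and the statements. Section 3 collects properties of the energy, and Section 4 proves the chain rule. Theorems 2.3 and 2.5 are proved in Sections 5 and 6. The proof of Proposition 4.1 is postponed to Section 7.

**Notation.** The constants $c,C>0$ may change from line to line. We write $\|\cdot\|_p$ for the $L^p$-norm, $\mathbf 1$ for the identity matrix, and $\operatorname{dev}$ for the orthogonal projection onto the space $\mathfrak{sl}(d)$ of traceless matrices.

## 2. Setup, definition, and existence results for Balanced Viscosity solutions

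### 2.1. The rate-independent system

**Ambient space.** Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded Lipschitz domain, let $\Gamma_D\subset\partial\Omega$ have positive surface measure, and let $q,r>d$. We set
$$U=\{y\in W^{1,q}(\Omega;\mathbb R^d): y=\mathrm{id}\text{ on }\Gamma_D\},\qquad Z=W^{1,r}(\Omega;\mathrm{SL}(d)).$$
Bounded subsets of $Z$ are bounded in $C^{0,\gamma}(\overline\Omega)$, with $\gamma=1-d/r$. On them, $L^1$-convergence and uniform convergence are equivalent.

**Energy functional.** We take $\mathcal E=\mathcal W+\mathcal J$, where
$$\mathcal W(t,y,P)=\int_\Omega\big(W(\nabla yP^{-1})+W_{\rm net}(\nabla y)+H(P)\big)\,dx-\langle\ell(t),y\rangle,$$
$$\mathcal J(P)=\int_\Omega L(\nabla P)\,dx,\qquad L(X)=\tfrac1r(1+|X|^2)^{r/2}.$$
The density $W_{\rm net}$ describes a network acting in parallel with the elastoplastic element. It may be zero. Let $\mathcal O$ be either $\mathbb R^{d\times d}$ or $\mathrm{GL}^+(d)$.

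*Assumption* $\langle A\rangle$.

- $W,W_{\rm net}:\mathbb R^{d\times d}\to[0,\infty]$ are convex, lower semicontinuous functions of the minors. Moreover $W\in C^2(\mathcal O)$, $W_{\rm net}(\mathbf 1)<\infty$, and $0\le H\in C^2(\mathbb R^{d\times d})$.
- $W(FP^{-1})+W_{\rm net}(F)+H(P)\ge c(|F|^q+|P|^q)-C$ for all $F$ and all $P\in\mathrm{SL}(d)$.
- $\ell\in C^1([0,T];W^{1,q}(\Omega;\mathbb R^d)^*)$.

Then $\mathcal E$ is coercive, and $\mathcal W$ and $\mathcal J$ are sequentially weakly lower semicontinuous, by the weak continuity of minors. We define
$$\mathcal I(t,P)=\min_{y\in U}\mathcal E(t,y,P),\qquad \mathcal Y(t,P)=\operatorname{Argmin}_{y\in U}\mathcal E(t,y,P).$$
Coercivity gives $|\partial_t\mathcal E|\le C_1(\mathcal E+C_2)$, whence
$$\mathcal I(t,P)+C_2\le e^{C_1|t-t'|}\big(\mathcal I(t',P)+C_2\big).\tag{2.1}$$
Given an initial datum $P_0\in Z$, we work in the set
$$\mathcal D=\{(t,P)\in[0,T]\times Z:\ \mathcal I(t,P)\le e^{C_1T}(\mathcal I(0,P_0)+C_2)\},$$
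which is compact in $[0,T]\times C^0(\overline\Omega)$.

**Dissipation distance.** Let $K\subset\mathfrak{sl}(d)$ be a compact convex neighborhood of $0$, with support function $\mathrm R$. As in [MM09, Ros18], we set $\mathsf d(P,P')=\int_\Omega\mathcal R(P'P^{-1})\,dx$, where
$$\mathcal R(X)=\inf\Big\{\int_0^1\mathrm R(\dot\Xi\,\Xi^{-1}):\ \Xi\in C^1([0,1];\mathrm{SL}(d)),\ \Xi(0)=\mathbf 1,\ \Xi(1)=X\Big\}.$$
Then $\mathsf d$ satisfies the triangle inequality, and $\mathcal R(e^N)\le\mathrm R(N)$. On compact subsets of $\mathrm{SL}(d)$,
$$c|X-\mathbf 1|\le\mathcal R(X)\le C|X-\mathbf 1|,\qquad|\mathcal R(X)-\mathrm R(\operatorname{dev}(X-\mathbf 1))|\le C|X-\mathbf 1|^2.\tag{2.2}$$
Exponential paths give the upper bounds for $\mathcal R$. By Gronwall's lemma, an almost optimal path has Euclidean length at most $C\mathcal R(X)$. This gives the first lower bound, as well as $\int\dot\Xi\,\Xi^{-1}=X-\mathbf 1+O(|X-\mathbf 1|^2)$. Jensen's inequality then gives the second.

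**The viscous correction.** For $\varepsilon>0$, $T/\tau\in\mathbb N$ and $t_n=n\tau$, we choose recursively
$$(y_n,P_n)\in\operatorname*{Argmin}_{U\times Z}\Big(\mathcal E(t_n,y,P)+\mathsf d(P_{n-1},P)+\frac{\varepsilon}{2\tau}\|PP_{n-1}^{-1}-\mathbf 1\|_2^2\Big).\tag{IM}$$
Minimizers exist by the direct method.

### 2.2. Definition of Balanced Viscosity solution

The following condition will be verified in Theorems 2.4 and 2.5.

*Assumption* $\langle M\rangle$. There is a compact set $\mathcal C\subset\mathcal O$ such that $\nabla y\in\mathcal C$ a.e. in $\Omega$, for all $(t,P)\in\mathcal D$ and $y\in\mathcal Y(t,P)$.

For such $y$ and $P$ the driving stress is $\Sigma(y,P)=M(y,P)-\mathsf B(P)$, where
$$M(y,P)=\operatorname{dev}\big(F_{\rm el}^{\mathsf T}\mathrm DW(F_{\rm el})-\mathrm DH(P)P^{\mathsf T}\big),\qquad\langle\mathsf B(P),N\rangle=\int_\Omega\mathrm DL(\nabla P):\nabla(NP)$$
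for $N\in W^{1,r}(\Omega;\mathfrak{sl}(d))$. By $\langle M\rangle$ we have $\|M\|_\infty\le C$. The violation of the yield condition is measured by
$$\mathfrak e(y,P)=\sup_{\|N\|_2\le1}\Big(\langle\Sigma,N\rangle-\int_\Omega\mathrm R(N)\Big),\qquad\mathfrak s(t,P)=\min_{y\in\mathcal Y(t,P)}\mathfrak e(y,P).\tag{2.3}$$
By duality, $\mathfrak e$ is finite exactly when $\mathsf B(P)\in L^2$, and then $\mathfrak e=\|\operatorname{dist}(\Sigma,K)\|_2$. Lemma 3.2 shows that $\mathfrak s$ is lower semicontinuous and that the minimum is attained. We denote by $\mathcal Y^\circ(t,P)$ the set on which it is attained.

We use the parameterized formulation of [EM06, MRS16].

**Definition 2.1.** A curve $(\mathsf t,\mathsf P):[0,S]\to\mathcal D$ is *admissible* if:

1. $\mathsf t$ is nondecreasing and Lipschitz, and $\mathsf P$ is Lipschitz in $L^1$;
2. on the relatively open set $G=\{s:\mathfrak s(\mathsf t(s),\mathsf P(s))>0\}$ we have $\mathsf t'=0$, and $\mathsf P$ is locally Lipschitz in $L^2$;
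3. $\mathsf t'+\mathfrak m=1$ a.e., where $\mathfrak m=|\mathsf P'|+1_G\,\mathfrak s(\mathsf t,\mathsf P)\,\|\mathsf V\|_2$.

Here $|\mathsf P'|$ is the derivative of $s\mapsto\operatorname{Var}_{\mathsf d}(\mathsf P;[0,s])$, $\mathsf V=\mathsf P'\mathsf P^{-1}$ on $G$, and $\infty\cdot0=0$.

**Definition 2.2.** A *BV solution* is an admissible curve with $(\mathsf t,\mathsf P)(0)=(0,P_0)$ and $\mathsf t(S)=T$, together with a measurable selection $\mathsf y(s)\in\mathcal Y^\circ(\mathsf t(s),\mathsf P(s))$, such that for all $s\in[0,S]$
$$\mathcal I(\mathsf t(s),\mathsf P(s))+\int_0^s\mathfrak m=\mathcal I(0,P_0)-\int_0^s\langle\dot\ell(\mathsf t),\mathsf y\rangle\,\mathsf t'.\tag{2.4}$$

Thus the yield condition $\Sigma\in K$ holds a.e. in $\Omega$ for every $s\notin G$. Jumps correspond to the plateaus of $\mathsf t$. Along them, the sum of the energy and the plastic dissipation does not increase, so that no barrier is crossed.

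### 2.3. Main results

**Theorem 2.3.** *Assume $\langle A\rangle$ and $\langle M\rangle$. Let $\varepsilon_k\to0$ and $\tau_k/\varepsilon_k\to0$, and let $\overline P_k$ be the piecewise constant interpolants of solutions to* (IM). *Then there are a subsequence and a BV solution $(\mathsf t,\mathsf y,\mathsf P)$ such that $\overline P_k(t)\to\mathsf P(s)$ uniformly in $\Omega$ whenever $\mathsf t^{-1}(t)=\{s\}$, hence for all but countably many $t$. Moreover, for a.a. $s\in G$,*
$$\Sigma(\mathsf y,\mathsf P)\in\partial\mathrm R(\mathsf V)+\lambda\mathsf V\quad\text{a.e. in }\Omega,\qquad\lambda=\mathfrak s/\|\mathsf V\|_2\in(0,\infty).\tag{2.5}$$

**Theorem 2.4 (Limited extensibility).** *Assume $\langle A\rangle$, and let $\{W_{\rm net}<\infty\}$ be relatively compact in $\mathcal O$. Then the conclusions of Theorem 2.3 hold for every $P_0\in Z$.*

This follows at once from Theorem 2.3, with $\mathcal C$ the closure of $\{W_{\rm net}<\infty\}$. An example with $\mathcal O=\mathbb R^{d\times d}$ is
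$$W(F)=|F|^2+|\operatorname{cof}F|^2,\qquad W_{\rm net}(F)=h(\det F)-\log(1-|F|^2/\lambda_0^2),$$
where $\lambda_0^2>d$, $W_{\rm net}=\infty$ for $|F|\ge\lambda_0$, and $h\ge0$ is convex, blows up at $0$, and is infinite on $(-\infty,0]$. Since $\det\nabla y=\det F_{\rm el}$, this is a compressible Mooney–Rivlin solid in parallel with a Gent network [Gen96].

**Theorem 2.5 (Small elastic strains).** *Let $W_{\rm net}=0$ and $P_0=\mathbf 1$. Let $\langle A\rangle$ hold for a density $W_1\in C^4(\mathrm{GL}^+(d))$ that vanishes on $\mathrm{SO}(d)$ and satisfies $W_1\ge c\operatorname{dist}^2(\cdot,\mathrm{SO}(d))$. Let $\partial\Omega$ be smooth, let $\Gamma_D$ be a union of components of $\partial\Omega$, and let*
$$\langle\ell,y\rangle=\int_\Omega\mathsf f\cdot y+\int_{\partial\Omega\setminus\Gamma_D}\mathsf g\cdot y,\qquad\mathsf f\in C^1([0,T];L^\infty(\Omega)),\quad\mathsf g\in C^1([0,T];C^1(\partial\Omega)).$$
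*Then there is $\kappa_0$ such that $\langle M\rangle$, and hence the conclusions of Theorem 2.3, hold for $W=\kappa W_1$ whenever $\kappa\ge\kappa_0$. Furthermore, each $\mathsf y(s)$ is the unique elastic minimizer, belongs to $C^1(\overline\Omega)$, has positive Jacobian, and solves the weak Euler–Lagrange equation.*

No smallness is imposed on $H$, $K$, $T$ or the loads, but $\kappa_0$ depends on them.

**Remark 2.6 (From VE to BV solutions).** For fixed $\mu=\varepsilon/\tau$, (IM) is the Visco-Energetic scheme of [Ros18, Sec. 5] with a quadratic correction. Let $P^{\mu_k}$ be time-continuous limits of it, with $\mu_k\to\infty$. Choose discrete solutions with $\mu_k\tau_k\le1/k$ that are within $1/k$ of $P^{\mu_k}$ in $L^1((0,T)\times\Omega)$. By Theorem 2.3, a subsequence of $P^{\mu_k}$ converges in this space to a BV solution. In [RS17] this limit was obtained in an abstract setting, for the correction $\frac\mu2\mathsf d^2$ and assuming a chain rule.

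## 3. Properties of the energy functional

In Sections 3–5 we assume $\langle A\rangle$ and $\langle M\rangle$. Below, $P$ and $P'$ range in a bounded subset of $Z$, and
$$w=P'-P,\qquad\mathfrak a=(1+|\nabla P|^2)^{\frac{r-2}2},\qquad\mathcal Q(P,P')=\int_\Omega(1+|\nabla P|+|\nabla P'|)^{r-2}|\nabla w|^2 .$$
Note that $\|w\|_2^2=o(\|w\|_1)$ and $\operatorname{tr}(wP^{-1})=O(|w|^2)$. If $y$ has finite energy and $\nabla y\in\mathcal C$ a.e., Taylor's formula gives
$$\Big|\mathcal W(t,y,P')-\mathcal W(t,y,P)+\int_\Omega M(y,P):wP^{-1}\Big|\le C\|w\|_2^2.\tag{3.1}$$

The constraint $\det P=1$ produces a reaction force of size $\mathfrak a|\nabla P|^2$. We control it by the small-oscillation argument familiar from harmonic maps.

**Lemma 3.1.** *Let $\mathsf B=\mathsf B(P)\in L^2$. Then there is $f$ with $\int_\Omega\mathrm DL(\nabla P):\nabla\Phi=\int_\Omega f:\Phi$ for all $\Phi\in W^{1,r}(\Omega;\mathbb R^{d\times d})$, and*
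$$|f|\le C(|\mathsf B|+\mathfrak a|\nabla P|^2),\qquad|f:w-\mathsf B:wP^{-1}|\le C(|\mathsf B|+\mathfrak a|\nabla P|^2)|w|^2.\tag{3.2}$$
*For every $\delta>0$,*
$$\int_\Omega\mathfrak a|\nabla P|^2|w|^2\le\delta\,\mathcal Q(P,P')+C_\delta\int_\Omega(1+|\mathsf B|)|w|^2.\tag{3.3}$$
*Finally,*
$$c\mathcal Q-C\!\int_\Omega(1+|\mathsf B|)|w|^2\le\mathcal J(P')-\mathcal J(P)-\int_\Omega\mathsf B:wP^{-1}\le C\mathcal Q+C\!\int_\Omega(1+|\mathsf B|)|w|^2.\tag{3.4}$$

*Proof.* Let $\mathsf n=P^{-\mathsf T}/|P^{-\mathsf T}|$ be the unit normal to $\mathrm{SL}(d)$ at $P$. Split $\Phi=\Phi_0+(\mathsf n:\Phi)\mathsf n$, so that $\Phi_0P^{-1}$ is traceless. Since $\mathrm DL(\nabla P)=\mathfrak a\nabla P$ and $\mathsf n:\partial_jP=0$,
$$\int_\Omega\mathrm DL(\nabla P):\nabla\Phi=\int_\Omega\mathsf B:\Phi_0P^{-1}+\mathfrak a\,(\nabla P:\nabla\mathsf n)(\mathsf n:\Phi).$$
This defines $f$, and (3.2) follows from $|\mathsf n:w|\le C|w|^2$.

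Choose a smooth $\widehat P$ with $\|P-\widehat P\|_\infty\le\delta$ and $\|\nabla\widehat P\|_\infty\le C_\delta$. Testing with $\Phi=(P-\widehat P)|w|^2$ gives
$$\int_\Omega\mathfrak a|\nabla P|^2|w|^2\le\int_\Omega C_\delta\mathfrak a|\nabla P||w|^2+2\delta\,\mathfrak a|\nabla P||w||\nabla w|+C\delta(|\mathsf B|+\mathfrak a|\nabla P|^2)|w|^2 .$$
We have $C_\delta\mathfrak a|\nabla P|\le\frac14\mathfrak a|\nabla P|^2+C'_\delta$. Young's inequality and absorption then give (3.3) for small $\delta$.

The quantity $\mathcal J(P')-\mathcal J(P)-\int_\Omega f:w$ lies between $c\mathcal Q$ and $C\mathcal Q$. Hence (3.4) follows from (3.2) and (3.3). ∎

The convergence of the stresses in the next proof is obtained by an argument of [DFT05], also used in [MRS18].

**Lemma 3.2.** *Let $(t_n,P_n)\to(t,P)$ in $\mathcal D$, $y_n\in\mathcal Y(t_n,P_n)$ and $y_n\rightharpoonup y$. Then $y\in\mathcal Y(t,P)$ and $\mathfrak e(y,P)\le\liminf_n\mathfrak e(y_n,P_n)$.*

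*Proof.* For $\bar y\in\mathcal Y(t,P)$ we have $\mathcal W(t_n,y_n,P_n)\le\mathcal W(t_n,\bar y,P_n)\to\mathcal W(t,\bar y,P)$, by (3.1). Lower semicontinuity then shows that $y\in\mathcal Y(t,P)$ and $\mathcal W(t_n,y_n,P_n)\to\mathcal W(t,y,P)$.

Now apply lower semicontinuity along $(t_n,y_n,e^{hN}P_n)$ and use (3.1). This gives
$$\limsup_n\,h\int_\Omega\big(M(y_n,P_n)-M(y,P)\big):N\le Ch^2$$
for small $h$ of either sign. Hence $M(y_n,P_n)\rightharpoonup M(y,P)$.

We may assume that $\mathfrak e(y_n,P_n)$ is bounded, so that $\mathsf B(P_n)$ is bounded in $L^2$. By (3.4), $c\mathcal Q(P_n,P)\le\mathcal J(P)-\mathcal J(P_n)+o(1)$. Thus $P_n\to P$ strongly in $W^{1,r}$, and $\langle\mathsf B(P_n),N\rangle\to\langle\mathsf B(P),N\rangle$. The claim follows from (2.3). ∎

**Lemma 3.3.** *There is $\alpha\in(0,1)$ such that the tensors $P$ with $(t,P)\in\mathcal D$ and $\mathfrak s(t,P)=0$ are bounded in $C^{1,\alpha}_{\rm loc}(\Omega)$. The corresponding functions $f$ are bounded in $L^\infty_{\rm loc}(\Omega)$.*

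*Proof.* Here $\mathsf B$ is bounded, so $|f|\le CL(\nabla P)$. Fix a ball $B_R\subset\Omega$, and put $\Psi(R)=\int_{B_R}L(\nabla P)$ and $V(X)=(1+|X|^2)^{(r-2)/4}X$. Let $u$ minimize $\int_{B_R}L(\nabla u)$ among all matrix fields equal to $P$ on $\partial B_R$. Uhlenbeck's estimates [Uhl77, GM86, DSV09] state that, for some $\beta>0$ and all $\varrho\le R/2$,
$$\sup_{B_{R/2}}L(\nabla u)\le CR^{-d}\Psi(R),\qquad\min_X\varrho^{-d}\int_{B_\varrho}|V(\nabla u)-X|^2\le C(\varrho/R)^\beta R^{-d}\Psi(R).$$
Morrey's inequality gives $\|P-u\|_\infty\le CR^\gamma$. Testing the difference of the two equations with $P-u$, we find
$$\int_{B_R}|V(\nabla P)-V(\nabla u)|^2\le CR^\gamma\Psi(R).$$
Hence $\Psi(\varrho)\le C((\varrho/R)^d+R^\gamma)\Psi(R)$. By iteration, $\Psi(R)\le C_\delta R^{d-\delta}$ locally, for every $\delta>0$. Consequently,
$$\min_X\varrho^{-d}\int_{B_\varrho}|V(\nabla P)-X|^2\le C_\delta\big((\varrho/R)^\beta+(R/\varrho)^dR^\gamma\big)R^{-\delta}.$$
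Take $\varrho=R^{1+\gamma/(2d)}$ and $\delta$ small, and apply Campanato's criterion. ∎

## 4. The chain rule

For a compact set $\Lambda\subset\mathbb R$, a *$\Lambda$-family* is a finite family $\mathcal F$ of non-overlapping closed intervals with endpoints in $\Lambda$. Its mesh is the largest of their lengths. The following result is the core of the paper.

**Proposition 4.1.** *Let $\omega\subset\mathbb R^d$ be a ball, and let $L\in C^3(\mathbb R^{l\times d})$ have positive definite Hessian. Let $(z_s)_{s\in\Lambda}$ be bounded in $C^{1,\alpha}(\overline\omega;\mathbb R^l)$, $0<\alpha<1$, and suppose that*
$$\|z_s-z_{s'}\|_{L^1(\omega)}\le C|s-s'|,\qquad\|\operatorname{div}\mathrm DL(\nabla z_s)\|_{L^\infty(\omega)}\le C .$$
*Then, for every $\omega'\Subset\omega$,*
$$\sum_{[a,b]\in\mathcal F}\int_{\omega'}|\nabla z_b-\nabla z_a|^2\to0$$
*as the mesh of the $\Lambda$-family $\mathcal F$ tends to zero.*

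**Remark 4.2 (The $L^\infty$-bound cannot be replaced by $L^p$-bounds).** We use a classical Bernoulli convolution. Let $x(s)=\sum_n\epsilon_n(s)2^{-n/3}$, where $\epsilon_n(s)$ are the binary digits of $s\in[0,1]$. Let $z_s$ be the density of the image under $x$ of Lebesgue measure on $[0,s]$. Then $\|z_s-z_{s'}\|_1=|s-s'|$.

Grouping the indices modulo $3$ shows that $\varphi=z_1$ is a convolution of three uniform densities. So $\varphi$ has compact support and lies in $W^{2,\infty}(\mathbb R)$. The increment of $z$ on a dyadic interval of length $2^{-n}$ is a translate of $2^{-2n/3}\varphi(2^{n/3}\,\cdot)$. Since $z_s$ is a sum of at most one such increment for each $n$, we get $\|z_s''\|_p\le Cp$ for all $p<\infty$. Yet $\sum\|z_b'-z_a'\|_2^2=\|\varphi'\|_2^2$ on every dyadic partition.

We now fix an admissible curve, and set $\Lambda=[0,S]\setminus G$.

**Lemma 4.3.** *For a.a. $s\in\Lambda$,*
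$$\liminf_{\Lambda\ni s'\uparrow s}\frac{\mathcal Q(\mathsf P(s),\mathsf P(s'))}{s-s'}=0 .$$

*Proof.* Let $P=\mathsf P(a)$ and $P'=\mathsf P(b)$ with $a,b\in\Lambda$, and let $f,f'$ be given by Lemma 3.1. For $\phi\in C_c^\infty(\Omega;[0,1])$ we have
$$c\mathcal Q\le\int_\Omega\big(\mathrm DL(\nabla P')-\mathrm DL(\nabla P)\big):\nabla(\phi w)+\int_\Omega(1-\phi)(f'-f):w .$$
We use Lemma 3.3 in the first integral. In the second we use (3.2) and (3.3), at both $P$ and $P'$. This gives
$$\mathcal Q\le C_\phi\int_{\operatorname{supp}\phi}|\nabla w|^2+C_\phi\|w\|_2^2+C\int_\Omega(1-\phi)|w| .$$
Sum over a $\Lambda$-family and let its mesh tend to zero. The first sum vanishes by Lemma 3.3 and Proposition 4.1. The second vanishes because $\|w\|_2^2=o(\|w\|_1)$. The third is at most $C\int(1-\phi)\,d|\partial_s\mathsf P|$. Since $|\partial_s\mathsf P|$ is a finite measure on $\Omega\times[0,S]$, this is small for a suitable $\phi$.

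Hence $\sum_{\mathcal F}\mathcal Q\to0$ with the mesh. By Vitali's covering theorem, the lower limit in the statement cannot exceed a positive constant on a set of positive outer measure. ∎

**Proposition 4.4 (Chain rule).** *The function $s\mapsto\mathcal I(\mathsf t(s),\mathsf P(s))$ is Lipschitz. For a.a. $s$ and every $y\in\mathcal Y^\circ(\mathsf t(s),\mathsf P(s))$,*
$$-\frac d{ds}\mathcal I(\mathsf t,\mathsf P)-\langle\dot\ell(\mathsf t),y\rangle\,\mathsf t'\le\mathfrak m .\tag{4.1}$$
*For a.a. $s\in G$, the left-hand side equals $\int_\Omega\Sigma(y,\mathsf P):\mathsf V$.*

*Proof.* **▷ Step 1 (Lipschitz continuity).** By (3.1), $\min_y\mathcal W$ is Lipschitz along the curve. It remains to consider the lower semicontinuous function $j=\mathcal J\circ\mathsf P$. Fix $s_0$, put $u(s)=\|\mathsf P(s)-\mathsf P(s_0)\|_2$, and write $\mathfrak s(s)$ for $\mathfrak s(\mathsf t(s),\mathsf P(s))$. Since $|\mathsf B|\le C+\operatorname{dist}(\Sigma,K)$, the lower bound in (3.4) at $\mathsf P(s)$ gives
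$$j(s)\le j(s_0)+C|s-s_0|+C\,\mathfrak s(s)\,u(s).\tag{4.2}$$
In particular, $j$ is Lipschitz on $\Lambda$. On $G$ we have $\mathfrak s|u'|\le C_0$ a.e.

Let $s_0\in G$. We claim that $\liminf\mathfrak s(s)u(s)/|s-s_0|\le2C_0$ as $s\to s_0$ from either side. Otherwise $|(\log u)'|\le1/(2|s-s_0|)$ near $s_0$ on that side. This gives $u\ge c|s-s_0|^{1/2}$, although $u$ is Lipschitz near $s_0$.

By (4.2), $j$ therefore has a lower Dini derivative at most $C$ in both directions, at every point of $G$. Since $j$ is lower semicontinuous, it is $C$-Lipschitz on each component of $G$.

Finally, let $s_0\in\Lambda$ be an endpoint of a component. Then $\liminf\mathfrak su=0$ as $s\to s_0$ within the component, because otherwise $(\log u)'$ would be bounded while $u\to0$. By (4.2) and lower semicontinuity, $j$ is continuous up to $s_0$. Hence $j$ is Lipschitz on $[0,S]$.

**▷ Step 2 (The set $G$).** At a.a. $s\in G$, the two parts of the energy are differentiable, $\mathsf P$ is differentiable in $L^2$, and $\mathfrak m=1$. By (2.2), $|\mathsf P'|=\int_\Omega\mathrm R(\mathsf V)$. Thus $\mathsf V\ne0$ and $\mathfrak s<\infty$.

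For $w=\mathsf P(s')-\mathsf P(s)$ we have $\int_\Omega(1+|\mathsf B|)|w|^2\le C_s\|w\|_\infty\|w\|_2=o(|s'-s|)$. Let $s'\to s$ from both sides in the lower bound of (3.4), and in the upper bound for $\min_y\mathcal W$ given by (3.1). We obtain
$$-\frac d{ds}\mathcal I=\int_\Omega\Sigma:\mathsf V\le\int_\Omega\mathrm R(\mathsf V)+\mathfrak s\|\mathsf V\|_2=\mathfrak m .\tag{4.3}$$

**▷ Step 3 (The set $\Lambda$).** Let $s'<s$ lie in $\Lambda$, and put $P=\mathsf P(s)$ and $P'=\mathsf P(s')$. Since $\Sigma(y,P)\in K$, (2.2) gives $-\Sigma:wP^{-1}\le\mathcal R(PP'^{-1})+C|w|^2$. By (3.1) and the upper bound in (3.4),
$$\mathcal I(\mathsf t(s'),P')-\mathcal I(\mathsf t(s),P)\le\langle\ell(\mathsf t(s))-\ell(\mathsf t(s')),y\rangle+\mathsf d(P',P)+C\mathcal Q(P,P')+C\|w\|_2^2 .$$
Divide by $s-s'$ and use Lemma 4.3. ∎

## 5. Passing to the limit in the scheme: proof of Theorem 2.3

We combine De Giorgi's variational interpolant [AGS08] with the reparameterization of [EM06, MRS16].

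**▷ Step 1 (Discrete estimates).** We omit the index $k$. For $t=t_{n-1}+h$ with $0<h\le\tau$, let $(\tilde y(t),\widetilde P(t))$ be a measurable selection of minimizers of (IM), with $(t_n,\tau)$ replaced by $(t,h)$. At $h=\tau$ we take $(y_n,P_n)$. Let $\phi(h)$ be the minimal value, and put
$$\Theta=\widetilde PP_{n-1}^{-1}-\mathbf 1,\qquad g=\frac\varepsilon h\|\Theta\|_2 .$$
Since $\phi(h)\le\mathcal I(t,P_{n-1})$, induction and (2.1) give $(t,\widetilde P(t))\in\mathcal D$ and $\|\Theta\|_2^2\le C\tau/\varepsilon$. Hence $\|\Theta\|_\infty\to0$, uniformly in $t$.

Compare $\widetilde P$ with $e^{\delta N}\widetilde P$, use the triangle inequality for $\mathsf d$, and let $\delta\downarrow0$. This yields
$$\mathfrak e(\tilde y,\widetilde P)\le(1+\|\Theta\|_\infty)\,g.\tag{5.1}$$

The function $\phi$ is locally Lipschitz on $(0,\tau]$. Using a minimizer for $h$ as a competitor for nearby values of $h$, we find $\phi'=-\langle\dot\ell,\tilde y\rangle-g^2/(2\varepsilon)$ a.e. On $(t_{n-1},t_n)$ set
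$$D=\frac{\mathsf d(P_{n-1},P_n)}\tau+\frac\varepsilon2\Big\|\frac{P_nP_{n-1}^{-1}-\mathbf 1}\tau\Big\|_2^2+\frac{g^2}{2\varepsilon}.$$
Integrating $\phi'$ and summing over $n$ gives
$$\mathcal I(T,\overline P(T))+\int_0^TD\le\mathcal I(0,P_0)-\int_0^T\langle\dot\ell,\tilde y\rangle.\tag{5.2}$$

**▷ Step 2 (Compactness).** By (5.2), $S_k=\int_0^T(1+D)$ is bounded. Let $\mathsf t_k:[0,1]\to[0,T]$ be the inverse of $t\mapsto S_k^{-1}\int_0^t(1+D)$. Let $\mathsf P_k$, $g_k$ and $\mathsf y_k$ be the compositions with $\mathsf t_k$ of the piecewise affine interpolant of $(P_n)$, of $g$, and of $\tilde y$. On the $n$-th step put $\mathsf V_k=\mathsf P_k'P_{n-1}^{-1}$. By (2.2) and Young's inequality,
$$\mathsf t_k'+\|\mathsf P_k'\|_1+g_k\|\mathsf V_k\|_2\le C,\qquad g_k^2\,\mathsf t_k'\le C\varepsilon_k.\tag{5.3}$$
Along a subsequence, $(\mathsf t_k,\mathsf P_k)$ converges uniformly in $s$ and $x$ to a curve $(\mathsf t,\mathsf P)$. The other interpolants have the same limit, which therefore lies in $\mathcal D$. It satisfies condition 1 of Definition 2.1 and the endpoint conditions, and the stated convergence of $\overline P_k$ follows.

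**▷ Step 3 (Dissipation).** By (5.1) and Lemma 3.2, $\liminf_kg_k(s_k)\ge\mathfrak s(s)$ whenever $s_k\to s$. Let $J\subset G$ be a compact interval, and let $\psi$ be continuous with $0<\psi<\mathfrak s$ on $J$. Then $g_k\ge\psi$ on $J$ for large $k$.

By (5.3), $\mathsf t'=0$ on $J$, the curve $\mathsf P$ is Lipschitz in $L^2$ on $J$, and $\mathsf V_k\rightharpoonup\mathsf V$ in $L^2(J;L^2)$. Letting $\psi\uparrow\mathfrak s$, we find
$$\int_J\mathfrak s\|\mathsf V\|_2\le\liminf_k\int_Jg_k\|\mathsf V_k\|_2 .$$
Together with the lower semicontinuity of $\operatorname{Var}_{\mathsf d}$ and Young's inequality, this shows that $\mathfrak m$ is bounded and that $\int_0^1\mathfrak m\le\liminf_k\int_0^TD$.

**▷ Step 4 (Power).** Choose $\mathsf y(s)\in\mathcal Y^\circ(\mathsf t(s),\mathsf P(s))$ maximizing $-\langle\dot\ell(\mathsf t(s)),\cdot\rangle$, and call the maximum $p(s)$. By Lemma 3.2, the maximizers form a Borel set with nonempty weakly compact sections, so the choice can be made measurably. By the same lemma, $p$ is upper semicontinuous on $[0,1]\setminus G$.

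Let $\psi\in C^0([0,1])$ satisfy $\psi>p$ outside $G$. By (5.1) and Lemma 3.2, for large $k$ we have $-\langle\dot\ell(\mathsf t_k),\mathsf y_k\rangle\le\psi$ wherever $g_k\le\varepsilon_k^{1/4}$. Elsewhere $\mathsf t_k'\le C\varepsilon_k^{1/2}$, by (5.3). Hence
$$\limsup_k\Big(-\int_0^T\langle\dot\ell,\tilde y\rangle\Big)\le\int_0^1\psi\,\mathsf t' .$$
Since $\mathsf t'=0$ on $G$, we may let $\psi\downarrow p$ outside $G$. Then (5.2) gives the inequality "$\le$" in (2.4) at $s=1$.

**▷ Step 5 (Conclusion).** Reparameterize the curve by $\int_0^s(\mathsf t'+\mathfrak m)$. This preserves all the integrals. It also preserves conditions 1 and 2, because $\mathfrak s$ is locally bounded away from zero on $G$. The curve is now admissible.

Proposition 4.4 and Step 4 force equality in (4.1) a.e., which is (2.4). On $G$, write $\Sigma=\Sigma_K+\Sigma_0$, with $\Sigma_K$ the pointwise projection onto $K$. Equality in (4.3) gives $\Sigma_K\in\partial\mathrm R(\mathsf V)$ and $\Sigma_0=\mathfrak s\mathsf V/\|\mathsf V\|_2$. This is (2.5). ∎

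## 6. Small elastic strains: proof of Theorem 2.5

We construct a smooth equilibrium and show that it is the global minimizer. This strategy goes back to Zhang [Zha91]; see also [SS19]. We use the rigidity theorem of [FJM02]: on a bounded Lipschitz domain, every $v\in H^1$ satisfies
$$\min_{Q\in\mathrm{SO}(d)}\|\nabla v-Q\|_2\le C\|\operatorname{dist}(\nabla v,\mathrm{SO}(d))\|_2 .$$

The energy level defining $\mathcal D$ is bounded independently of $\kappa\ge1$, because $W_1(\mathbf 1)=0$. Take any $\kappa_n\to\infty$ and any points $(t_n,P_n)$ in the corresponding sets $\mathcal D$. It suffices to show that, along a subsequence, $\mathcal Y(t_n,P_n)$ consists of a single $C^1$ solution $y_n$ of the Euler–Lagrange equation, and that $\operatorname{dist}(\nabla y_nP_n^{-1},\mathrm{SO}(d))\to0$ uniformly.

**▷ Step 1 (The stress-free limit).** Along a subsequence, $P_n\rightharpoonup P$ in $W^{1,r}$, and some minimizers converge weakly to $y\in U$. Their energies $\int_\Omega W_1$ are at most $C/\kappa_n$. Hence $Q=\nabla yP^{-1}\in\mathrm{SO}(d)$ a.e.

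Since $P\in C^{0,\gamma}$, rigidity applied to $y\circ P(x_0)^{-1}$ gives $\min_X\int_{B_\varrho(x_0)}|\nabla y-X|^2\le C\varrho^{d+2\gamma}$ whenever $B_{C\varrho}(x_0)\subset\Omega$. Campanato's criterion and a chain of interior balls yield $y\in C^{1,\gamma}(\overline\Omega)$. Moreover $\det\nabla y=1$.

**▷ Step 2 (Coercivity).** We claim that every $u\in H^1$ vanishing on $\Gamma_D$ satisfies
$$\|\nabla u\|_2\le C\Delta,\qquad\Delta=\|\operatorname{dist}(Q+\nabla uP^{-1},\mathrm{SO}(d))\|_2.\tag{6.1}$$
Cover $\Omega$ by finitely many Lipschitz subdomains, on the closure of each of which $y$ is a $C^1$-diffeomorphism. Apply rigidity to $(y+u)\circ y^{-1}$ on their images. Comparing the rotations on the overlaps, we find a single $\overline Q$ with $\|\nabla(y+u)-\overline Q\nabla y\|_2\le C\Delta$.

By the trace and Poincaré inequalities, $(\mathbf 1-\overline Q)x$ is within $C\Delta$ of a constant in $L^2(\Gamma_D)$. As $\Gamma_D$ is not contained in a hyperplane, $|\mathbf 1-\overline Q|\le C\Delta$. This proves (6.1).

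**▷ Step 3 (A smooth equilibrium).** Apply (6.1) to $hu$, with $u$ smooth, and let $h\to0$. It follows that the second variation of $\int_\Omega W_1(\nabla yP^{-1})$ at $y$ is coercive on the $H^1$-functions vanishing on $\Gamma_D$.

Fix $0<\beta<\gamma$. The linearized problem has $C^{0,\beta}$ coefficients, and each boundary component carries a single type of boundary condition. By the Schauder estimates [ADN64], its solution operator maps data $\operatorname{div}X+\mathsf f$ and $\mathsf g$, with $X,\mathsf g\in C^{0,\beta}$ and $\mathsf f\in L^\infty$, boundedly into $C^{1,\beta}(\overline\Omega)$.

Since $W_1\in C^4$, the stress is a $C^1$ function of $(\nabla y,P)$ in $C^{0,\beta}$. We have $P_n\to P$ in $C^{0,\beta}$ and $\ell(t_n)/\kappa_n\to0$. The implicit function theorem therefore provides solutions $y_n\in U$ of the Euler–Lagrange equation at $(t_n,P_n)$, with $y_n\to y$ in $C^{1,\beta}(\overline\Omega)$.

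**▷ Step 4 (Global minimality).** If $|F-Q|\le\delta\le\frac14$, then for all $X$
$$W_1(F+X)-W_1(F)-\mathrm DW_1(F):X\ge c\operatorname{dist}^2(Q+X,\mathrm{SO}(d))-C\delta|X|^2 .$$
For $|X|\le\frac14$, this follows by comparing the Taylor remainders at $F$ and at $Q$. For $|X|>\frac14$, it follows from the lower bound on $W_1$ and from $W_1(F)+|\mathrm DW_1(F)|\le C\delta$.

Take $F=\nabla y_nP_n^{-1}$ and $X=\nabla uP_n^{-1}$. By the equation for $y_n$ and by (6.1),
$$\mathcal W(t_n,y_n+u,P_n)-\mathcal W(t_n,y_n,P_n)\ge\kappa_n(c-o(1))\|\nabla u\|_2^2 .$$
So $y_n$ is the only minimizer for large $n$. ∎

## 7. Proof of Proposition 4.1

Fix a sequence $(\mathcal F_k)$ of $\Lambda$-families whose mesh tends to zero. Write $A_s=\mathrm DL(\nabla z_s)$ and $f_s=-\operatorname{div}A_s$.

**▷ Step 1 (The power measure, and a reduction).** Extend $z$ affinely across the gaps of $\Lambda$ to the convex hull $I$ of $\Lambda$. Then $z$ is continuous on $\overline\omega\times I$, and $\eta=|\partial_sz|$ is a measure with $\eta(\omega\times[a,b])\le C(b-a)$.

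Choose increasing finite sets $\Lambda_n\subset\Lambda$ that contain the endpoints of $I$. We require their union to be dense in $\Lambda$ and to contain the endpoints of all intervals of all $\mathcal F_k$. Let $z^n,A^n,f^n$ be the piecewise affine interpolants in $s$ with nodes $\Lambda_n$. Then $-\operatorname{div}A^n=f^n$, and $z^n\to z$ uniformly.

The mass of $|\partial_sz^n|$ is at most that of $\eta$. By lower semicontinuity, $|\partial_sz^n|\rightharpoonup^*\eta$. Along a subsequence, therefore,
$$f^n\cdot\partial_sz^n\rightharpoonup^*m,\qquad|m|\le C\eta .$$
For a unit vector $e\in\mathbb R^l$ and $\beta\in\mathbb R$, set
$$\nu=|\partial_sz-e\,\eta|+|m-\beta\,e\cdot\partial_sz| .$$
We shall prove that, for every $\delta\in(0,1)$ and all open sets $O\Subset O'\Subset\omega$,
$$\int_O|\nabla z_b-\nabla z_a|^2\le(C\delta\,\eta+C_\delta\,\nu)(O'\times[a,b])\tag{7.1}$$
whenever $a<b$ lie in $\bigcup_n\Lambda_n$ and $b-a$ is small, depending on $\delta,O,O'$. The constants $C$ and $C_\delta$ will not depend on $O,O',e,\beta$.

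This suffices. Indeed, by (7.1) the measures $\sum_{\mathcal F_k}|\nabla z_b-\nabla z_a|^2dx\otimes\delta_a$, with $\delta_a$ the Dirac mass, are locally bounded. Each of their weak$^*$ limits $\pi$ satisfies $\pi\le C\delta\eta+C_\delta\nu$. As $(e,\beta)$ ranges over a countable dense set, the infimum of the densities $d\nu/d\eta$ is zero $\eta$-a.e. Hence $\pi\le C\delta\eta$ for every $\delta$, and $\pi=0$.

**▷ Step 2 (The local length scale).** Fix $a,b$, and take $n$ so large that $a,b\in\Lambda_n$. For $s\in[a,b]$ put $v=z^n-z_a$. Let $w=z_b-z_a$, and let $w_i$ be the increments of $z$ between consecutive nodes in $[a,b]$. We write $v_e=e\cdot v$ and $v^\perp=v-v_ee$, and a dot denotes $\partial_s$.

Let $\mathcal V$ and $\mathcal N$ be the spatial marginals of $\eta$ and $\nu$ restricted to $O'\times[a,b]$, with masses $|\mathcal V|$ and $|\mathcal N|$. We may assume $|\mathcal V|>0$. On $O'$, the functions
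$$V_n=\int_a^b|\dot v|\,ds,\qquad N_n=\int_a^b\big(|\dot v^\perp|+(\dot v_e)^-\big)ds$$
satisfy
$$V_n\,dx\le\mathcal V,\qquad N_n\,dx\le2\mathcal N,\qquad V_n\le w_e+2N_n.\tag{7.2}$$

The next construction is in the spirit of the covering arguments in [CDDD03]. Call a ball $B_\varrho(x')$ *heavy* if $\mathcal V(B_\varrho(x'))\ge\varrho^{d+2}$, and define
$$\rho(x)=\max\Big\{|\mathcal V|^{1/2},\ \sup_{B_\varrho(x')\text{ heavy}}\big(\varrho-\tfrac14|x-x'|\big)\Big\}.$$
The function $\rho$ is positive and $\frac14$-Lipschitz, and $\bar\rho=\sup\rho$ tends to zero with $b-a$. Moreover,
$$\mathcal V(B_{2\rho(x)}(x))\le C\rho(x)^{d+2},\qquad\int_\omega\rho^2\le C|\mathcal V|.\tag{7.3}$$
The first bound holds because $B_{2\rho(x)}(x)$ is not heavy. For the second, Vitali's lemma gives disjoint heavy balls $B_{\varrho_j}(x_j)$ such that every heavy ball meets one of them having at least half its radius. Then $\rho^2\le|\mathcal V|+\sum_j4\varrho_j^2\,1_{B_{11\varrho_j}(x_j)}$, and $\sum_j\varrho_j^{d+2}\le|\mathcal V|$.

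Fix $\phi\in C_c^\infty(O';[0,1])$ equal to $1$ on $O$. From now on $x\in\operatorname{supp}\phi$, and $b-a$ is so small that $B_{2\rho(x)}(x)\subset O'$.

At each node, $v$ solves a linear system with bounded right-hand side. Its coefficients $\int_0^1\mathrm D^2L(\nabla z_a+t\nabla v)\,dt$ are uniformly elliptic and bounded in $C^{0,\alpha}$. By (7.2) and (7.3), the mean of $|v|$ on $B_{2\rho}(x)$ is at most $C\rho^2$, where $\rho=\rho(x)$. The interior Schauder estimate gives
$$|v|\le C\rho^2,\qquad|\nabla v|\le C\rho,\qquad[\nabla v]_\alpha\le C\rho^{1-\alpha}\qquad\text{on }B_\rho(x).\tag{7.4}$$
By convexity, (7.4) holds for all $s\in[a,b]$. In particular, $\int_{\operatorname{supp}\phi}|\nabla w|^2\le C|\mathcal V|$. Applying this to each interval between consecutive nodes, we get
$$\sum_i\int_{\operatorname{supp}\phi}|\nabla w_i|^2\le C|\mathcal V|.\tag{7.5}$$

**▷ Step 3 (Good and bad points).** Call $x$ *good* if $\mathcal N(B_\rho(x))\le\delta'\rho^{d+2}$, and *bad* otherwise. We can choose $\theta\in(0,1)$ and $\delta'>0$, depending only on $\delta$, so that at good points and for all $s$,
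$$|\nabla v|\le\delta\rho\quad\text{if }w_e\le2\theta\rho^2,\tag{7.6}$$
$$|\nabla v^\perp|\le\delta\theta\rho,\qquad-\theta\rho^2\le v_e\le w_e+\theta\rho^2.\tag{7.7}$$

To see this, consider the rescaled functions $\hat v=\rho^{-2}v(x+\rho\,\cdot)$ and $\hat w$. By (7.4) they lie in a fixed compact subset of $C^1(\overline B_1)$. At a good point, the integrals of $|\hat v^\perp|$, $(\hat v_e)^-$ and $(\hat w_e-\hat v_e)^-$ are at most $2\delta'$. Any limit as $\delta'\to0$ thus satisfies $\hat v^\perp=0$ and $0\le\hat v_e\le\hat w_e$. If moreover $\hat w_e(0)=0$, then $\nabla\hat v(0)=0$. This gives (7.6) for small $\theta$ and $\delta'$. A further reduction of $\delta'$ gives (7.7).

If $|x-x'|<\rho(x)$, then $\rho(x')$ is comparable to $\rho(x)$, and $x\in B_{2\rho(x')}(x')$. Fubini's theorem and (7.3) therefore yield
$$\int_{\rm bad}(\rho^2+V_n)\le\frac1{\delta'}\int_{O'}\frac{\mathcal N(B_{\rho(x)}(x))}{\rho(x)^{d+2}}\,(\rho^2+V_n)\,dx\le C_\delta|\mathcal N|.\tag{7.8}$$

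**▷ Step 4 (The test function).** Let $\psi(t)=\min\{1,(t-1)^+\}$, and set
$$\zeta=\phi\,\psi\Big(\frac{w_e}{\theta\rho^2}\Big),\qquad\sigma=\frac{v_e}{w_e},\qquad\chi=\zeta\,\big(\sigma-\tfrac12\big),$$
with $\chi=0$ where $\zeta=0$. At each $x$ with $\zeta(x)>0$, the function $\sigma$ goes from $0$ to $1$ as $s$ goes from $a$ to $b$. Hence
$$\int_a^b\chi\,\dot v_e\,ds=0.\tag{7.9}$$
On $\{\zeta>0\}$, (7.4) gives $|\sigma|\le C_\delta$ and $|\nabla\sigma|\le C_\delta/\rho$, and we have $|\dot\sigma|\le|\dot v|/(\theta\rho^2)$. At good points $|\sigma|\le2$, by (7.7).

Put $\Xi=A^n-A_a$, and test $-\operatorname{div}\Xi=f^n-f_a$ with $\chi\dot v$. We obtain
$$\int_a^b\!\!\int_\omega\chi\,(f^n-f_a)\cdot\dot v=\int_\omega\Theta_n,$$
where
$$\Theta_n=\int_a^b\Big(\chi\,\Xi:\nabla\dot v+\zeta\,\Xi:(\dot v\otimes\nabla\sigma)+(\sigma-\tfrac12)\,\Xi:(\dot v\otimes\nabla\zeta)\Big)ds.\tag{7.10}$$
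By (7.9), only $\dot v^\perp$ contributes to the term containing $f_a$, and $f^n$ may be replaced by $f^n-\beta e$. As $n\to\infty$, the continuous functions $\chi$ converge uniformly, and $\eta$ does not charge time slices. Therefore
$$\limsup_n\int_\omega\Theta_n\le C_\delta|\mathcal N|.\tag{7.11}$$

**▷ Step 5 (The lower bound for $\Theta_n$).** We work at a fixed $x$ with $\zeta(x)>0$. Let $\mathbb A=\mathrm D^2L(\nabla z_a(x))$ and $|X|_{\mathbb A}^2=\mathbb AX:X$. Define
$$E=L(\nabla z^n)-L(\nabla z_a)-A_a:\nabla v,\qquad Y=\nabla v-\sigma\nabla w,\qquad Y^\perp=\nabla v^\perp-\sigma\nabla w^\perp .$$
Taylor's formula gives $E=\frac12|\nabla v|_{\mathbb A}^2+O(\rho^3)$ and $\Xi=\mathbb A\nabla v+O(\rho^2)$. Between consecutive nodes we have $A^n-\mathrm DL(\nabla z^n)=O(|\nabla w_i|^2)$, so that
$$\int_a^b|\Xi:\nabla\dot v-\dot E|\,ds\le C\rho\sum_i|\nabla w_i|^2 .$$
Furthermore, $w_e\nabla\sigma=\nabla v_e-\sigma\nabla w_e$. Hence
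$$\dot v\otimes\nabla\sigma=\dot\sigma\,(Y-Y^\perp)+\dot v^\perp\otimes\nabla\sigma .$$
We insert these relations in (7.10) and integrate $\chi\dot E$ by parts in $s$. The principal part of $\Theta_n$ is $\zeta$ times
$$\tfrac14|\nabla w|_{\mathbb A}^2+\int_a^b\Big(\mathbb A\nabla v:Y-\tfrac12|\nabla v|_{\mathbb A}^2\Big)\dot\sigma\,ds=\tfrac1{12}|\nabla w|_{\mathbb A}^2+\tfrac12\int_a^b|Y|_{\mathbb A}^2\,\dot\sigma\,ds.\tag{7.12}$$
The equality holds because the bracket equals $\frac12|Y|_{\mathbb A}^2-\frac12\sigma^2|\nabla w|_{\mathbb A}^2$. It remains to estimate the last term in (7.12) and the terms left aside.

- Since $|Y|\le C_\delta\rho$ and $(\dot\sigma)^-\le(\dot v_e)^-/(\theta\rho^2)$, the last integral in (7.12) is at least $-C_\delta N_n$.
- The Taylor remainders contribute at most $C_\delta\rho\,(V_n+\sum_i|\nabla w_i|^2)$. Here we use $\theta\rho^2\le w_e\le V_n$.
- The term containing $\dot v^\perp$ contributes at most $C_\delta N_n$.
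- The term containing $Y^\perp$ contributes at most $C\delta V_n$ at good points, by (7.7), and at most $C_\delta V_n$ at bad points.
- The part of $\nabla\zeta$ containing $\nabla\phi$ contributes at most $C_\delta\rho|\nabla\phi|V_n$.
- The other part of $\nabla\zeta$ is bounded by $C/(\theta\rho)$, and it vanishes unless $w_e\le2\theta\rho^2$. At good points of this set we have $|\Xi|\le C\delta\rho$ by (7.6), and $V_n\le2\theta\rho^2+2N_n$ by (7.2). The contribution is then at most $C\delta\rho^2+C_\delta N_n$. At bad points it is at most $C_\delta V_n$.

Finally, $(\phi-\zeta)|\nabla w|^2$ is at most $\delta^2\rho^2$ at good points, by (7.6), and at most $C\rho^2$ at bad points. Altogether, a.e. on $\operatorname{supp}\phi$,
$$\begin{aligned}c\,\phi|\nabla w|^2\le\ &\Theta_n+C\delta(\rho^2+V_n)+C_\delta\big(N_n+1_{\rm bad}(\rho^2+V_n)\big)\\&+C_\delta\,\bar\rho\,\Big((1+|\nabla\phi|)V_n+\sum_i|\nabla w_i|^2\Big).\end{aligned}$$

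**▷ Step 6 (Conclusion).** We integrate in $x$, use (7.2), (7.3), (7.5), (7.8) and (7.11), and let $n\to\infty$. This gives
$$\int_O|\nabla w|^2\le\big(C\delta+C_\delta\,\bar\rho\,(1+\|\nabla\phi\|_\infty)\big)|\mathcal V|+C_\delta|\mathcal N| .$$
Since $\bar\rho$ tends to zero with $b-a$, estimate (7.1) follows. ∎
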